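\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{construction}{Construction}

\newcommand{\Abs}{\operatorname{Abs}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{\bf\textsc{Growing uniform signed permutations\\ reflection by reflection}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a growth scheme for the Coxeter group $D_n$: a uniform element of
reflection length $r$ can be multiplied by a random reflection so as to become
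exactly uniform among the elements of reflection length $r+1$. Equivalently, the
absolute order on $D_n$ admits a normalised flow, as conjectured by Gaetz and
Gao. It follows that this order is strongly Sperner, and we also show that its
only antichains of maximum size are its largest levels. Type $D$ was the last
open case, so the absolute order of every finite Coxeter group is strongly
Sperner.
\end{abstract}

\section{Introduction}

Sperner's theorem \cite{Spe28} states that no antichain of subsets of a finite
set is larger than the middle layer, and deciding which other ranked posets
behave in this way is a classical theme of extremal combinatorics \cite{Eng97}.
Rota asked the question for set partitions ordered by refinement, and Canfield
\cite{Can78} showed that the answer is negative. The outcome changes if each
block carries a cyclic order: Harper and Kim \cite{HK21} proved that
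permutations, ordered by the merging of cycles, do have the Sperner property.

This last poset belongs to a family attached to reflection groups. Let $W$ be a
finite Coxeter group, let $\ell(w)$ be the least number of reflections (simple or
not) whose product is $w$, and call $W_r=\{w\in W\mid \ell(w)=r\}$ the $r$-th
\emph{level}. The \emph{absolute order} $\Abs(W)$ is the partial order in which
$v$ covers $u$, written $u\lessdot v$, when $u^{-1}v$ is a reflection and
$\ell(v)=\ell(u)+1$. It is the ambient poset of the theory of noncrossing
partitions \cite{Arm09}. A ranked poset is \emph{strongly Sperner} if, for every
$j$, a subset with no chain of $j+1$ elements is never larger than the union of
the $j$ largest levels.

The noncrossing partition lattices, which are intervals of $\Abs(W)$, are
strongly Sperner in all types (see \cite{Muh17} and the references there). For
the whole of $\Abs(W)$, types $A$ and $B$ were treated by Harper, Kim and
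Livesay \cite{HKL20} and by Gaetz and Gao \cite{GG20}. The latter paper goes on
to construct \emph{normalised flows}, which imply the strong Sperner property,
for every irreducible finite Coxeter group outside the family $D_n$. Its authors
conjecture that such a flow exists for $D_n$ as well, and check this by computer
in small ranks. To our knowledge, even the ordinary Sperner property has remained
open for this family. The proofs in types $A$ and $B$ find a product of posets of
height one inside $\Abs(W)$, with one factor for each coordinate. In type $B$
this uses the fact that changing the sign of one coordinate is a reflection,
which fails in type $D$.

We approach the conjecture as a problem of \emph{random generation}. A normalised
flow is the same thing as a coupling of uniform elements of consecutive levels in
which one covers the other. Couplings of this kind were built for $d$-ary trees
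by Luczak and Winkler \cite{LW04}, and for the cycle partitions of permutations
by Goldschmidt, Martin and Span\`o \cite{GMS08}. Caraceni and Stauffer
\cite{CS21} obtained them for planar maps under the name of \emph{growth schemes}
(see Definition~\ref{def:scheme}), and it is their strategy for simple
triangulations that we follow. They encode a map, in a many-to-one fashion, by a
pair of simpler objects, and let one member of the pair grow at each step. The
choice of which member should grow is a flow problem on a ladder-shaped network,
and it is solvable because certain ratios of consecutive counting numbers are
monotone.

Our two objects are the positive and the negative part of a signed permutation.
The new feature is that they cannot grow separately, since the negative part only
gains coordinates by absorbing a whole positive cycle. By ordering the positive
cycles suitably, we arrange that the absorbed cycle always has a length from one
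explicit family of laws. This leads to

\begin{theorem}\label{thm:growth}
For all $n\geq 2$, there is a growth scheme for $D_n$ which gives positive weight
to every covering pair. In particular, $\Abs(D_n)$ admits a normalised flow.
\end{theorem}

\noindent and, as a consequence, to

\begin{theorem}\label{thm:sperner}
Let $W=D_n$ with $n\geq2$. If $\F\subset W$ contains no chain of $j+1$ elements,
then
\begin{equation}\label{eq:LYM}
\sum_{r=0}^n\frac{|\F\cap W_r|}{|W_r|}\leq j,
\end{equation}
and so $\Abs(D_n)$ is strongly Sperner. For $j=1$, equality holds only if $\F$ is
a level. In particular, the antichains of maximum size are exactly the largest
levels.
\end{theorem}

The proofs of these two theorems involve no computer calculation. Combined with
the results of \cite{GG20}, where the exceptional groups are handled by computer,
they give the following.

\begin{cor}\label{cor:all}
The absolute order of every finite Coxeter group is strongly Sperner. The same
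holds for every direct product of finite Coxeter groups and groups $G(m,1,n)$.
\end{cor}

By a result of Foster-Greenwood \cite{FG14}, the groups in the corollary are
exactly the finite complex reflection groups in which reflection length always
equals the codimension of the fixed space. Outside this class there are two
competing versions of the absolute order, and neither is Sperner in general
\cite{GG20}.

Section~\ref{sec:words} reduces the problem to cycle types and encodes these by
words. Section~\ref{sec:elliptic} deals with the absorption of one positive
cycle. Section~\ref{sec:growth} solves the flow problem and ends with the proof
of Theorem~\ref{thm:growth}. Theorem~\ref{thm:sperner} and
Corollary~\ref{cor:all} are deduced in Section~\ref{sec:antichains}.

\section{Signed permutations, types and words}\label{sec:words}

This section collects standard facts in the form in which we shall need them.

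A \emph{signed permutation} of $[n]=\{1,\ldots,n\}$ is a bijection $w$ of
$\{\pm1,\ldots,\pm n\}$ such that $w(-i)=-w(i)$. Signed permutations form the
group $B_n$, which acts on $\mathbb{R}^n$ by permuting coordinates and changing
their signs. The \emph{cycles} of $w$ are those of the permutation
$i\mapsto|w(i)|$ of $[n]$. A cycle $C$ is \emph{positive} or \emph{negative}
according to the sign of $\prod_{i\in C}w(i)$. The group $D_n$ consists of the
elements with an even number of negative cycles. Its reflections exchange $i$
with $j$, or $i$ with $-j$, for some distinct $i,j\in[n]$, and fix the other
coordinates. From now on $n\geq 2$ and, unless otherwise stated, $W=D_n$.

Carter's lemma \cite{Car72} says that in a finite Coxeter group $\ell(w)$ is the
dimension of $\Mov(w)=\operatorname{im}(w-1)$. A positive cycle contributes one
dimension to the fixed space of $w$ and a negative cycle contributes none, so
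\begin{equation}\label{eq:length}
\ell(w)=n-\#\{\text{positive cycles of }w\}.
\end{equation}

\begin{definition}\label{def:scheme}
A \emph{growth scheme} for $D_n$ is a family of maps
$f_r:W_{r+1}\times W_r\to[0,1]$, with $0\leq r<n$, satisfying:
\begin{itemize}
\item[i)] $f_r(v,u)=0$ unless $u\lessdot v$;
\item[ii)] $\sum_{u\in W_r}f_r(v,u)=1$ for each $v\in W_{r+1}$;
\item[iii)] $\sum_{v\in W_{r+1}}f_r(v,u)=|W_{r+1}|/|W_r|$ for each $u\in W_r$.
\end{itemize}
\end{definition}

In other words, $f_r/|W_{r+1}|$ is a coupling of the uniform laws on $W_{r+1}$
and $W_r$ that is carried by covering pairs. This is precisely a normalised flow
with unit vertex weights, in the sense of \cite{Har74,GG20}.

The \emph{type} of a signed permutation is the pair $(\lambda;\mu)$ of integer
partitions that list the lengths of its positive and of its negative cycles. We
speak of the positive and negative parts of a type. Two signed permutations are
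conjugate in $B_n$ if and only if they have the same type.

\begin{definition}
A \emph{move} $\tau\to\tau'$ between types is one of the following operations:
\begin{itemize}
\item[(M1)] two positive parts $a,b$ become one positive part $a+b$;
\item[(M2)] a positive part $a$ and a negative part $b$ become one negative part
$a+b$;
\item[(M3)] a positive part $a+b$ becomes two negative parts $a,b\geq1$.
\end{itemize}
Given two laws $\nu,\nu'$ on types, we write $\nu\prec\nu'$ if they have a
coupling $(\tau,\tau')$ such that $\tau\to\tau'$ is always a move.
\end{definition}

The relation $\prec$ is preserved by mixtures: if $\nu_i\prec\nu_i'$ for all $i$,
then $\sum_i\alpha_i\nu_i\prec\sum_i\alpha_i\nu_i'$ for every probability vector
$(\alpha_i)$.

\begin{lemma}\label{lem:lift}
Suppose that, for each $r<n$, the laws of the types of uniform elements of $W_r$
and $W_{r+1}$ have a coupling whose support is the set of all moves between these
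types. Then $D_n$ has a growth scheme that is positive on all covering pairs.
\end{lemma}

\begin{proof}
Multiplication by a reflection involving $i$ and $j$ merges the cycles of $i$ and
$j$ if they are distinct, and splits their common cycle otherwise. The product of
the signs of the affected cycles does not change. By \eqref{eq:length}, the
length increases by one exactly when the type undergoes one of (M1)--(M3).
Conversely, any two cycles can be merged by a reflection. Applying this to an
element of type $\tau$ for (M1) and (M2), and to an element of type $\tau'$ for
(M3), we see that every move $\tau\to\tau'$ is realised by a covering pair.

Sample $(\tau,\tau')$ from the given coupling, then choose $(u,v)$ uniformly
among the covering pairs with these types. Conjugation by $B_n$ preserves $D_n$
and its reflections, hence this set of pairs, and it is transitive on each type.
So $u$ and $v$ are each uniform within their type, and therefore uniform in $W_r$
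and $W_{r+1}$. Set $f_r=|W_{r+1}|\cdot\mathbb{P}((v,u)=\cdot\,)$.
\end{proof}

We encode partitions by the words that underlie the Feller coupling for random
permutations (see \cite{ABT03}).

\begin{construction}[Feller]\label{con:words}
A \emph{word} of length $N\geq0$ is a sequence $x=x_1\cdots x_N$ of letters
$\bullet$ and $\circ$, with $x_1=\bullet$ if $N\geq1$. Cutting just before each
$\bullet$ divides $x$ into \emph{blocks}, and we let $\pi(x)$ be the partition of
$N$ formed by their lengths. The word is \emph{even} if it has an even number of
blocks. Its weight is
$$\omega(x)=\prod_{i:\,x_i=\circ}2(i-1).$$
\end{construction}

\begin{lemma}\label{lem:words}
Let $\lambda$ be a partition of $N$. The number of signed permutations of $[N]$
of type $(\lambda;\emptyset)$ and the number of those of type
$(\emptyset;\lambda)$ are both equal to $\sum_{x:\,\pi(x)=\lambda}\omega(x)$.
\end{lemma}

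\begin{proof}
A cycle through $N$ with length $a$ and a prescribed sign can be chosen in
$2^{a-1}(N-1)(N-2)\cdots(N-a+1)$ ways. This is the factor that a last block of
length $a$ contributes to $\omega$. Apply induction to the remaining $N-a$
coordinates.
\end{proof}

An element with no positive cycles is called \emph{elliptic}. Let $E_s$ be the
number of elliptic elements of $D_s$, with $E_0=1$ and $E_1=0$. By
Lemma~\ref{lem:words}, $E_s$ is the total weight of the even words of length $s$.
Counted with a factor $t$ for each block, the words of length $s$ have total
weight $\prod_{i=1}^s(t+2i-2)$. Averaging over $t=\pm1$ gives
$$E_s=(s-1)\cdot1\cdot3\cdots(2s-3)\qquad(s\geq2).$$
We set $e_s=E_s/(2^ss!)$. For $s\geq 2$ we have
$e_{s+1}/e_s=(2s^2-s)/(2s^2-2)\leq1$, so
\begin{equation}\label{eq:e}
e_0=1,\qquad e_1=0,\qquad \tfrac18=e_2\geq e_3\geq e_4\geq\cdots>0.
\end{equation}
For $s\neq1$, let $\eta_s$ be the law of the partition $\mu$ when
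$(\emptyset;\mu)$ is the type of a uniform elliptic element of $D_s$.
Equivalently, $\eta_s$ is the law of $\pi(z)$, where $z$ is an even word of
length $s$ chosen with probability $\omega(z)/E_s$.

\section{Growing elliptic elements}\label{sec:elliptic}

Here we show that a uniform elliptic element can be grown from an element with a
single positive cycle, for a certain family of laws of the length of that cycle.
The family may look arbitrary at this stage, but it is exactly the one that will
arise in Section~\ref{sec:growth}.

Fix $2\leq s\leq n$ and let $I=\{0\}\cup\{2,3,\ldots,s-1\}$. Choose $J\in I$ with
$$\mathbb{P}(J=j)\ \text{ proportional to }\ \frac{e_j}{n-j},$$
then choose $\mu$ with law $\eta_J$, and let $\kappa_{s,n}$ be the law of the
type $((s-J);\mu)$. Let $\bar\eta_s$ be the law of $(\emptyset;\mu')$, where
$\mu'$ has law $\eta_s$.

\begin{proposition}\label{prop:elliptic}
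We have $\kappa_{s,n}\prec\bar\eta_s$. The coupling can be chosen to give
positive probability to every move that ends at the type of an elliptic element
of $D_s$.
\end{proposition}

We build the coupling backwards, by removing a final segment from an even word.

\begin{construction}\label{con:cut}
Let $0<\rho_2<\rho_3<\cdots<\rho_s=1$. Given an even word $z$ of length $s$, let
$q'<q$ be the positions of its last two letters $\bullet$. Define a random prefix
$y$ of $z$ as follows:
\begin{itemize}
\item for each $m$ with $q<m\leq s$, with probability $\rho_m-\rho_{m-1}$,
\emph{cut} the last block by taking $y=z_1\cdots z_{m-1}$;
\item with the remaining probability $\rho_q$, \emph{fuse} the last two blocks
and remove them, by taking $y=z_1\cdots z_{q'-1}$.
\end{itemize}
If $y$ has length $j$, output the type $((s-j);\pi(y))$.
\end{construction}

In both cases $y$ is even, so $j\in I$. The type $(\emptyset;\pi(z))$ is obtained
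from the output by (M2) in the case of a cut, and by (M3) in the case of a
fusion. To describe the law of the output, define, for any real sequence
$\rho=(\rho_2,\ldots,\rho_s)$ and $j\in I$,
\begin{equation}\label{eq:b}
b_j(\rho)=2j(\rho_{j+1}-\rho_j)+\sum_{q=j+2}^{s}\frac{\rho_q}{2(q-1)},
\end{equation}
where the first term is omitted for $j=0$.

\begin{lemma}\label{lem:output}
Apply Construction~\ref{con:cut} to an even word $z$ chosen with probability
$\omega(z)/E_s$. The length $j$ of $y$ has law proportional to $e_jb_j(\rho)$,
and given this length, $\pi(y)$ has law $\eta_j$.
\end{lemma}

\begin{proof}
Fix an even word $y$ of length $j\in I$ and put
$\Pi_j=\prod_{i=j+2}^s2(i-1)=2^{s-j-1}(s-1)!/j!$.

A cut can produce $y$ only if $j\geq2$, and only from the word in which $y$ is
followed by $s-j$ letters $\circ$. That word has weight
$2j\,\omega(y)\Pi_j$ and is cut at the right place with probability
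$\rho_{j+1}-\rho_j$.

A fusion produces $y$ from the words that extend $y$ with a $\bullet$ in position
$j+1$, a $\bullet$ in some position $q\in\{j+2,\ldots,s\}$, and $\circ$
elsewhere. Such a word has weight $\omega(y)\Pi_j/(2(q-1))$ and is fused with
probability $\rho_q$.

Hence $y$ is obtained with probability $\omega(y)\Pi_jb_j(\rho)/E_s$. Given $j$,
this is proportional to $\omega(y)$. Its sum over $y$ is
$E_j\Pi_jb_j(\rho)/E_s$, and $E_j\Pi_j=2^{s-1}(s-1)!\,e_j$.
\end{proof}

\begin{lemma}\label{lem:rho}
There is a positive, strictly increasing sequence $\rho=(\rho_2,\ldots,\rho_s)$
such that $b_j(\rho)=1/(n-j)$ for all $j\in I$.
\end{lemma}

\begin{proof}
Write $(a)_m=a(a-1)\cdots(a-m+1)$. For $1\leq m\leq s-1$, the sequence
$\rho^{(m)}_q=(q-1)_m$ is non-negative and non-decreasing. The first term of
\eqref{eq:b} for this sequence is $2m(j)_m$, and the second is
$\frac12\sum_{q=j+2}^s(q-2)_{m-1}=\big((s-1)_m-(j)_m\big)/(2m)$. Therefore
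\begin{equation}\label{eq:bm}
b_j(\rho^{(m)})=\frac{(4m^2-1)(j)_m+(s-1)_m}{2m}\qquad(j\in I).
\end{equation}
For $m\leq j<n$ we have
$\frac{(j)_m}{(n)_m}-\frac{(j)_{m+1}}{(n)_{m+1}}=(n-j)\frac{(j)_m}{(n)_{m+1}}$.
Summing over $m=0,\ldots,j$, and using that $(j)_m=0$ for $m>j$, we get
\begin{equation}\label{eq:newton}
\frac1{n-j}=\frac1n+\sum_{m=1}^{s-1}\frac{(j)_m}{(n)_{m+1}}\qquad(j\in I).
\end{equation}
Now consider the non-negative, non-decreasing sequence
$$\rho^*=\sum_{m=1}^{s-1}\frac{2m}{(4m^2-1)(n)_{m+1}}\,\rho^{(m)}.$$
By \eqref{eq:bm} and \eqref{eq:newton}, we have $b_j(\rho^*)=1/(n-j)-\delta$ for
all $j\in I$, where
$$\delta=\frac1n\left(1-\sum_{m=1}^{s-1}\frac1{4m^2-1}\cdot
\frac{(s-1)_m}{(n-1)_m}\right).$$
Since $s\leq n$ and $\sum_{m\geq1}1/(4m^2-1)=1/2$, we have $\delta>0$.

To make up the deficit $\delta$, define $\rho^0$ by $\rho^0_2=1$ and, for
$2\leq j\leq s-1$,
$$\Big(2j-\frac1{2j}\Big)\rho^0_{j+1}
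=2j\rho^0_j+\sum_{q=2}^{j}\frac{\rho^0_q}{2(q-1)}.$$
This sequence is positive, and the recursion can be rewritten as
$$2j(\rho^0_{j+1}-\rho^0_j)=\sum_{q=2}^{j+1}\frac{\rho^0_q}{2(q-1)}.$$
So $\rho^0$ is strictly increasing, and $b_j(\rho^0)=b_0(\rho^0)>0$ for all
$j\in I$. As $b_j$ is linear, the sequence
$\rho=\rho^*+\delta\rho^0/b_0(\rho^0)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:elliptic}]
Divide the sequence of Lemma~\ref{lem:rho} by its last term and use it in
Construction~\ref{con:cut}. By Lemma~\ref{lem:output}, the output has law
$\kappa_{s,n}$, while $(\emptyset;\pi(z))$ has law $\bar\eta_s$.

Any move that ends at $(\emptyset;\mu')$ is of kind (M2) or (M3). Choose $z$ with
$\pi(z)=\mu'$ in such a way that the part or parts created by the move are its
last blocks. The move is then undone by a cut or by the fusion, and each of these
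has positive probability.
\end{proof}

\begin{remark}
For $s=n=3$, the even words are $\bullet\bullet\circ$ and $\bullet\circ\bullet$,
of weights $4$ and $2$, and the proof gives $\rho_2/\rho_3=13/22$. The output is
$((1);(1,1))$ with probability $\frac46\cdot\frac9{22}=\frac3{11}$, and
$((3);\emptyset)$ otherwise. This agrees with the fact that the second level of
$D_3$ has $3$ elements of the first type and $8$ of the second.
\end{remark}

\section{Growing uniform elements of $D_n$}\label{sec:growth}

We now represent an element of $D_n$ by a pair, made of a word for its positive
cycles and an elliptic element for the rest.

A \emph{code} is a word $x$ of length $N\leq n$ with $N\neq n-1$. Its \emph{mass}
is $R_N\,\omega(x)$, where
$$R_N=\binom nN E_{n-N}.$$
Note that $R_{n-1}=0$. The \emph{random type} of $x$ is $(\pi(x);\mu)$, where
$\mu$ has law $\eta_{n-N}$. An element of $D_n$ is determined by the set of
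coordinates that lie in positive cycles, together with its restrictions to this
set and to its complement. By Lemma~\ref{lem:words} and \eqref{eq:length}, we
deduce:

\begin{remark}\label{rem:uniform}
If $x$ is chosen proportionally to its mass among the codes with $k$ blocks, then
its random type is distributed as the type of a uniform element of $W_{n-k}$.
\end{remark}

Our plan is to condition on a prefix of the code and to argue by descending
induction on the length $M$ of the prefix. For $0\leq M\leq n$, define
$$G_M(t)=\sum_{k=0}^{n-M}g_{M,k}\,t^k
=\sum_{N=M}^nR_N\prod_{i=M+1}^N\big(t+2(i-1)\big).$$
If $\eps$ is a word of length $M$, then the codes that begin with $\eps$ and have
$k$ further letters $\bullet$ have total mass $\omega(\eps)g_{M,k}$. The
coefficient $g_{M,k}$ does not depend on $\eps$, which is what makes the
induction possible. We have
\begin{equation}\label{eq:rec}
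G_n=1,\qquad G_M(t)=R_M+(t+2M)\,G_{M+1}(t).
\end{equation}
All the coefficients $g_{M,k}$ with $0\leq k\leq n-M$ are positive. This is clear
from \eqref{eq:rec} for $M\geq1$, and for $M=0$ we also use $R_0=E_n>0$.

For $0\leq M<n$, set $h=n-M-1$ and define the \emph{sequence attached to $M$} by
$$\gamma_{-1}=R_M,\qquad \gamma_k=g_{M+1,k}\ \ (0\leq k\leq h),\qquad
\gamma_{h+1}=0.$$
With this notation, \eqref{eq:rec} reads
\begin{equation}\label{eq:conv}
g_{M,k}=\gamma_{k-1}+2M\gamma_k\qquad(0\leq k\leq h+1).
\end{equation}
The next lemma supplies the monotonicity of ratios on which our flow rests.

\begin{lemma}\label{lem:logconcave}
For each $0\leq M<n$, the sequence attached to $M$ satisfies
$\gamma_k^2>\gamma_{k-1}\gamma_{k+1}$ for $0\leq k\leq h$.
\end{lemma}

\begin{proof}
The case $k=h$ is trivial, so we may assume that $s=n-M\geq2$ and $k<h$.

We begin with $k=0$. Put $K=2^sn!/M!$ and $c_a=1/(2(M+a))$. For $1\leq a\leq s$
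we have
\begin{equation}\label{eq:lastblock}
R_{M+a}\prod_{i=M+2}^{M+a}2(i-1)
=\frac{n!\,E_{s-a}}{(M+a)!\,(s-a)!}\cdot\frac{2^{a-1}(M+a-1)!}{M!}
=K\,e_{s-a}c_a.
\end{equation}
Extracting the coefficients of $t^0$ and $t^1$ in $G_{M+1}$, we find
$$\gamma_{-1}=Ke_s,\qquad \gamma_0=K\sum_{a=1}^se_{s-a}c_a,\qquad
\gamma_1=K\sum_{1\leq b<a\leq s}c_b\,e_{s-a}c_a.$$
By \eqref{eq:e}, we have $e_s\leq e_{s-b}$ whenever $b\leq s-2$. The only other
pair in the last sum is $(b,a)=(s-1,s)$. Since $e_s\leq1/8$ and
$c_{s-1}\leq2c_s$, it satisfies $e_sc_{s-1}e_0c_s\leq(e_0c_s)^2/4$. Hence
$$\frac{\gamma_{-1}\gamma_1}{K^2}
\leq\sum_{1\leq b<a\leq s}(e_{s-b}c_b)(e_{s-a}c_a)+\frac{(e_0c_s)^2}4
<\Big(\sum_{a=1}^se_{s-a}c_a\Big)^2=\frac{\gamma_0^2}{K^2}.$$

For $1\leq k\leq h-1$ we use descending induction on $M$. Let $\alpha$ be the
sequence attached to $M+1$ and put $c=2(M+1)$. By \eqref{eq:conv} we have
$\gamma_i=\alpha_{i-1}+c\alpha_i$ for $0\leq i\leq h$, so that
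$\gamma_k^2-\gamma_{k-1}\gamma_{k+1}$ equals
$$(\alpha_{k-1}^2-\alpha_{k-2}\alpha_k)
+c^2(\alpha_k^2-\alpha_{k-1}\alpha_{k+1})
+c\,(\alpha_{k-1}\alpha_k-\alpha_{k-2}\alpha_{k+1}).$$
The first two brackets are positive by induction. Multiplying these two
inequalities and dividing by $\alpha_{k-1}\alpha_k>0$ shows that the third is
positive as well.
\end{proof}

For a word $\eps$ of length $M\leq n$ and $0\leq k\leq n-M$, choose a code
proportionally to its mass among those that begin with $\eps$ and have $k$
further letters $\bullet$. Let $\nu^\eps_k$ be the law of its random type.

\begin{proposition}\label{prop:induction}
For every word $\eps$ of length $M\leq n$ and every $0\leq k<n-M$, we have
$\nu^\eps_{k+1}\prec\nu^\eps_k$.
\end{proposition}

\begin{proof}
There is nothing to prove for $M=n$. Let $M<n$, assume the statement for words of
length $M+1$, and let $\gamma$ be the sequence attached to $M$. Set
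$$p_k=\frac{\gamma_{k-1}}{\gamma_{k-1}+2M\gamma_k}\qquad(0\leq k\leq h+1).$$
If $M=0$, then all the $p_k$ equal $1$. If $M\geq1$, then
Lemma~\ref{lem:logconcave} gives
\begin{equation}\label{eq:p}
0\leq p_0<p_1<\cdots<p_{h+1}=1,
\end{equation}
where $p_0=0$ only for $M=n-1$.

A code that begins with $\eps$ either equals $\eps$, or continues with $\bullet$,
or continues with $\circ$. It is convenient to write $\nu_{-1}^{\eps\bullet}$ for
the law of the random type of the code $\eps$ itself. Then \eqref{eq:conv} shows
that
$$\nu^\eps_k=p_k\,\nu^{\eps\bullet}_{k-1}+(1-p_k)\,\nu^{\eps\circ}_k
\qquad(0\leq k\leq h+1).$$
Here and below, terms with coefficient zero are omitted; all the remaining laws
are well defined. For $0\leq k\leq h$ we can therefore write
\begin{equation}\label{eq:three}
\begin{aligned}
\nu^\eps_{k+1}&=p_k\,\nu^{\eps\bullet}_{k}
&&+(p_{k+1}-p_k)\,\nu^{\eps\bullet}_k
&&+(1-p_{k+1})\,\nu^{\eps\circ}_{k+1},\\
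\nu^\eps_{k}&=p_k\,\nu^{\eps\bullet}_{k-1}
&&+(p_{k+1}-p_k)\,\nu^{\eps\circ}_k
&&+(1-p_{k+1})\,\nu^{\eps\circ}_{k}.
\end{aligned}
\end{equation}
The coefficients are non-negative, so it is enough to couple the two lines column
by column.

The third column is covered by the induction hypothesis, and so is the first one
when $k\geq1$.

The second column is present only if $M\geq1$. In a code that begins with
$\eps\bullet$, change the letter in position $M+1$ to $\circ$ and keep the same
partition $\mu$. This multiplies the mass by the constant $2M$, so it carries
$\nu^{\eps\bullet}_k$ to $\nu^{\eps\circ}_k$. It joins two consecutive blocks,
which is a move (M1).

There remains the first column for $k=0$, which is present only if $s=n-M\geq2$.
The codes that contribute to $\nu_0^{\eps\bullet}$ consist of $\eps$ followed by
a single block, of length $s-j$ for some $j\in I$. By \eqref{eq:lastblock}, the
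mass of this code is proportional to $e_j/(n-j)$. Thus $\nu_0^{\eps\bullet}$ is
obtained from $\kappa_{s,n}$ by adjoining the positive parts $\pi(\eps)$. The law
$\nu_{-1}^{\eps\bullet}$ is obtained from $\bar\eta_s$ by adjoining the same
parts. Proposition~\ref{prop:elliptic} provides the coupling.
\end{proof}

\begin{remark}
The decomposition \eqref{eq:three} is a unit flow on a network of the same shape
as the one in \cite{CS21}, with only two vertices on each side. Without the term
$R_M$, it would be the simplest case of the product theorem of Harper
\cite{Har74} and of Hsieh and Kleitman \cite{HK73}. What the encoding achieves is
that the absorption of a positive cycle enters as a single extra term
$\gamma_{-1}$. It then costs only the inequality
$\gamma_{-1}\gamma_1\leq\gamma_0^2$.
\end{remark}

Our main result now follows.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Apply Proposition~\ref{prop:induction} to the empty word. By
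Remark~\ref{rem:uniform}, this couples the types of uniform elements of any two
consecutive levels through moves. In view of Lemma~\ref{lem:lift}, we only need
to check that each move $\tau\to\tau'$ receives positive probability. Write
$\mathcal{C}(\eps,k)$ for the coupling of $\nu^\eps_{k+1}$ and $\nu^\eps_k$
constructed above.

Let $\tau=(\lambda;\mu)$. Choose a code $x$ with $\pi(x)=\lambda$ in which the
positive part or parts consumed by the move are the last blocks. Let $\eps$ be
the prefix that precedes the last $\bullet$ of $x$, and let $M$ be its length. We
claim that $\mathcal{C}(\eps,0)$ charges the move. For (M1) we have $M\geq1$, and
the move appears in the second column of \eqref{eq:three}, whose coefficient is
positive by \eqref{eq:p}. For (M2) and (M3) we have $n-M\geq2$, so $p_0>0$, and
the move appears in the first column by Proposition~\ref{prop:elliptic}.

Now delete the letters of $\eps$ one at a time from the right. For $k\geq1$, the
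coupling $\mathcal{C}(\eps'\bullet,k-1)$ enters $\mathcal{C}(\eps',k)$ with
coefficient $p_k>0$. The coupling $\mathcal{C}(\eps'\circ,k)$ is defined only
when $\eps'$ is non-empty and $k+1\leq h$, and it then enters
$\mathcal{C}(\eps',k)$ with coefficient $1-p_{k+1}>0$. The move is therefore
still charged when we reach the empty word.
\end{proof}

\section{Antichains in the absolute order}\label{sec:antichains}

The passage from a normalised flow to \eqref{eq:LYM} is classical
\cite{Eng97}. For the case of equality we need one more ingredient. Let
$\Gamma_r$ be the bipartite graph on $W_r\cup W_{r+1}$ whose edges are the
covering pairs.

\begin{lemma}\label{lem:connected}
The graph $\Gamma_r$ is connected for all $0\leq r<n$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a reflection and let $w\in W$. We have
$\ell(w\sigma)=\ell(w)\pm1$, and each of the spaces $\Mov(w)$ and $\Mov(w\sigma)$
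is contained in the sum of the other and the line $\Mov(\sigma)$. By Carter's
lemma, the larger of the two is the direct sum of the smaller and $\Mov(\sigma)$.
In particular, $w\lessdot w\sigma$ if and only if
$\Mov(\sigma)\not\subset\Mov(w)$.

The graph $\Gamma_0$ is a star. Let $1\leq r<n$, and suppose that $u=x\sigma$ and
$u'=x\sigma'$ both cover $x\in W_{r-1}$. If $\Mov(u)\neq\Mov(u')$, then
$\Mov(\sigma')\not\subset\Mov(u)$, so $v=u\sigma'$ covers $u$. As
$v=u'(\sigma'\sigma\sigma')$, it covers $u'$ too. If instead $\Mov(u)=\Mov(u')$,
choose a reflection $\sigma''$ with $\Mov(\sigma'')\not\subset\Mov(u)$, which is
possible because the roots span $\mathbb{R}^n$. The previous case then joins both
$u$ and $u'$ to $x\sigma''$ within $\Gamma_r$.

Consequently, if $\Gamma_{r-1}$ is connected, then $W_r$ lies in one component of
$\Gamma_r$. Since every element of $W_{r+1}$ covers an element of $W_r$, the
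lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sperner}]
Let $(f_r)$ be given by Theorem~\ref{thm:growth}. Choose $w_n$ uniformly in
$W_n$. Then, for $r=n-1,\ldots,0$, choose $w_r$ with law $f_r(w_{r+1},\cdot)$. By
property iii), each $w_r$ is uniform in $W_r$, so the left-hand side of
\eqref{eq:LYM} is the expected number of elements of $\F$ in the chain
$w_0\lessdot\cdots\lessdot w_n$. This number is always at most $j$, which proves
\eqref{eq:LYM}. Each term of the sum lies in $[0,1]$, so $|\F|$ is at most the
total size of the $j$ largest levels.

Suppose now that $\F$ is an antichain for which the sum equals $1$. Every chain
$w_0\lessdot\cdots\lessdot w_n$ has positive probability, so every such chain
meets $\F$. Moreover, every element of $W$ lies on such a chain. Let $W_r$ be the
lowest level that meets $\F$, and assume for a contradiction that
$W_r\not\subset\F$.

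If $r=n$, a chain ending in $W_n\setminus\F$ avoids $\F$. If $r<n$,
Lemma~\ref{lem:connected} gives an element $v\in W_{r+1}$ that covers some
$u\in\F$ and some $u'\notin\F$. A chain through $u'$ and $v$ avoids $\F$ up to
level $r$, by the choice of $r$ and $u'$. It also avoids $\F$ from $v$ onwards,
since these elements lie above $u$. Both cases are impossible, so
$W_r\subset\F$, and since the sum equals $1$ we get $\F=W_r$.

Finally, an antichain that is at least as large as every level makes the sum at
least $1$. It is therefore a level.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
We use three published results.
\begin{itemize}
\item If $W$ is an irreducible finite Coxeter group not of type $D$, or a group
$G(m,1,n)$, then $\Abs(W)$ admits a normalised flow \cite{GG20}.
\item For all of these groups, and for $D_n$, we have
$\sum_r|W_r|q^r=\prod_i(1+m_iq)$, where the $m_i$ are the exponents \cite{ST54}.
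In particular, the level sizes form a log-concave sequence.
\item If two ranked posets admit normalised flows and have log-concave level
sizes, then so does their product \cite{Har74,HK73}.
\end{itemize}
Theorem~\ref{thm:growth} extends the first statement to type $D$. Since
$\Abs(W\times W')=\Abs(W)\times\Abs(W')$, every group in the corollary has a
normalised flow. The first paragraph of the previous proof then gives the strong
Sperner property.
\end{proof}

\end{document}
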